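# How much does it cost to learn where to look? The minimax regret of online sparse linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner predicts $T$ labels, observes only $b$ of $d$ attributes before each prediction, and is compared with the best $b$-sparse linear predictor. We determine the minimax regret under the standard Euclidean normalization, with no regularity assumption on the data. For every fixed $b\ge2$ it equals
$$\sqrt T+\min\{T,d\}+\min\{T^{2/3},d^2\}$$
up to logarithmic factors. We also determine its dependence on the number of attributes that may be inspected after each prediction. For arbitrary $b\le d/2$, the regret is $\Omega(\sqrt T)$ and $O(\sqrt{T\log d}+d^2\log(dT))$. Limited observation therefore imposes an additive cost, whereas all previous upper bounds multiply $\sqrt T$ by a power of $d$.

*JEL classification codes:* C44, D83.

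## 1 Introduction

Predictions often rest on a small part of the information that could have been collected. A physician orders a few tests, and a search engine evaluates a few features of a query. The choice of what to observe then has two consequences. It determines the quality of today's prediction, and it determines the data from which later choices are made.

Online sparse linear regression is the basic model of this tradeoff (Kale, 2014; Foster, Kale and Karloff, 2016). A learner (she) faces examples selected by an adversary (he). She sees $b$ attributes of her choice, predicts, and learns the label. In a common variant she may then inspect $b_0$ further attributes. The problem is known to be computationally hard, but its minimax regret has remained open. When $b_0=0$, the most recent upper bound has order $\sqrt{\binom db T}\,\log T$ (Cao et al., 2026).

This paper determines the minimax regret in $d$, $T$ and $b_0$, up to logarithmic factors and a factor polynomial in $b$. For long horizons the factor in $b$ disappears.

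We begin with the adversary, who can impose three costs. Fitting noisy labels costs $\sqrt T$. Finding a useful attribute costs about $d$. Finding two attributes that are useful together costs about $\min\{T^{2/3},d^2\}$. The last cost arises because a pair can look ordinary until both of its members are observed in the same round.

We then show that the learner need not pay more. She always records evidence that a pair raises the loss. She records evidence that it lowers the loss only once its two attributes have been active enough. Since examples have bounded norm, few pairs can pass this test. The difficulty is that she may overlook the activity of an attribute she rarely observes. A bonus for neglected attributes offsets this error.

**Related Literature.** Regression from partially observed attributes was studied by Cesa-Bianchi, Shalev-Shwartz and Shamir (2011) and Hazan and Koren (2012), with all attributes available at prediction time. The online problem goes back to Zolghadr et al. (2013) and Kale (2014). Foster, Kale and Karloff (2016) rule out polynomial-time algorithms with regret $\mathrm{poly}(d)T^{1-\delta}$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. They also obtain regret $O((d/b_0)^2\sqrt{bT\log d})$ with $b_0\ge2$ spare attributes. Efficient algorithms exist under conditions on the design matrix (Kale et al., 2017; Ito et al., 2017).

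The closest work is Cao et al. (2026). Besides the bound quoted above, they prove $O\big((d/b_0)\sqrt{T\log\binom db}\big)$ for $b_0\ge2$. They also give a lower bound $\Omega(\sqrt{dT/(b(b+b_0))})$ for learners with linear predictions, and note that large gaps remain. Their hard examples have attributes in $\{\pm1\}$, and hence norm $\sqrt d$. Our upper bound shows that this dependence on $d$ does not persist for examples of bounded norm. Our lower bounds respect the norm constraint and allow arbitrary predictions.

One can also view the problem as a linear bandit in dimension $O(d^2)$. The results of Bubeck, Cesa-Bianchi and Kakade (2012) then give $\tilde O(d\sqrt{bT})$, which still multiplies $\sqrt T$ by $d$.

Our learner uses several known devices. Optimization over marginals is standard for semi-bandits (Audibert, Bubeck and Lugosi, 2014). Bubeck, Cohen and Li (2018) combine entropy with a logarithmic barrier to make the cost of dimension additive in multi-armed bandits with Euclidean-bounded losses. Weighted entropy appears in Bubeck et al. (2017). Offsetting errors proportional to an inverse sampling probability is an idea of Agarwal et al. (2017), and Foster et al. (2020) implement it through a bonus. What we add is the one-sided treatment of pairs, the test that decides when to end it, and the matching lower bound.

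Section 2 presents the model and the main result. Sections 3 and 4 study the adversary and the learner. Section 5 gives an example and Section 6 concludes. All proofs are in the Appendix.

## 2 The Model

### 2.1 The prediction problem

Fix integers $T\ge2$, $b\ge1$, $b_0\ge0$ and $d\ge2b$, with $B:=b+b_0\le d$. The adversary fixes in advance examples $(x_t,y_t)\in\mathbb R^d\times[-1,1]$ with $\|x_t\|_2\le1$. In round $t$ the learner, who may randomize,

1. chooses $S_t\subseteq[d]$ with $|S_t|\le b$ and observes $x_{t,i}$ for $i\in S_t$;
2. makes any prediction $\hat y_t$ and observes $y_t$;
3. inspects at most $b_0$ further attributes of $x_t$, possibly adaptively.

We write $O_t$ for the set of all attributes she observes in round $t$. For $w$ in $\mathcal W:=\{w:\|w\|_0\le b,\ \|w\|_2\le1\}$, let
$$\mathrm{Reg}(w):=\sum_{t=1}^T(\hat y_t-y_t)^2-\sum_{t=1}^T(\langle w,x_t\rangle-y_t)^2 .$$
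The *minimax regret* is
$$R^*:=\inf_{\text{learner}}\ \sup_{(x_t,y_t)_{t\le T}}\ \max_{w\in\mathcal W}\ \mathbb E\,\mathrm{Reg}(w).$$

Throughout, $L:=\log(edT)$. The letters $c$ and $C$ denote positive universal constants, and $\mathbb E_t$ and $\mathbb P_t$ condition on the rounds before $t$.

### 2.2 The minimax regret

Define
$$\Gamma:=\min\Big\{T,\frac dB\Big\}+\min\Big\{\Big(\frac TB\Big)^{2/3},\Big(\frac dB\Big)^2\Big\}.$$

**Proposition 1.** *If $b\ge2$, then*
$$c\Big(\sqrt T+\frac\Gamma b\Big)\ \le\ R^*\ \le\ C\Big(\sqrt{T\log d}+b^2L^2\,\Gamma\Big).$$
*If $b=1$, the same holds with the second summand of $\Gamma$ deleted. Moreover, for all $b$ and $b_0$,*
$$c\sqrt T\ \le\ R^*\ \le\ C\big(\sqrt{T\log d}+d^2L\big).$$

When $b$ is fixed or polylogarithmic, the first display determines $R^*$ up to logarithms for all $d$, $T$ and $b_0$. The second does so for every $b$ once $T\ge d^4$.

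**Remark 1.** *Additional inspections shorten the search for good attributes. They change the long-run regret by at most a factor of order $\sqrt{\log d}$.*

## 3 The adversary

Each of the three costs is produced by a separate strategy.

**Strategy 1.** *Near ties.* The adversary offers $2b$ attributes of almost equal value and adds noise to the label. This is effective even if the learner sees the whole example after predicting.

**Strategy 2.** *A hidden attribute.* One unknown attribute equals the label and all others vanish.

**Strategy 3.** *A hidden pair.* Each of $n$ attributes is nonzero in a fraction $1/n$ of the rounds and is weakly correlated with the label. Two of them are always nonzero together, and their sum then determines the label.

The third strategy is the one that uses the quadratic form of the loss. The learner needs about $n^3/B^2$ rounds to catch the pair, and in each of them she forgoes a gain of order $1/(bn)$. The adversary takes the largest $n\le d$ for which this search fits within the horizon.

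**Proposition 2.** *The following bounds hold.*

1. $R^*\ge\sqrt T/32$.
2. $R^*\ge c\min\{T,d/B\}$.
3. *If $b\ge2$, then* $R^*\ge (c/b)\min\{(T/B)^{2/3},(d/B)^2\}$.

## 4 The learner

### 4.1 Joint observations

Let $\mathcal W_0\subset\mathcal W$ consist of the vectors whose coordinates are multiples of $1/(bT)$. Rounding $w\in\mathcal W$ toward zero moves it by at most $1/T$ and changes its total loss by at most $4$. It therefore suffices to compete with $\mathcal W_0$.

A *term* $e$ is either a single attribute $i$ or an ordered pair $(i,j)\in[d]^2$. Set
$$\phi_i(w)=w_i,\qquad \phi_{ij}(w)=w_iw_j,\qquad \theta_{t,i}=-2y_tx_{t,i},\qquad \theta_{t,ij}=x_{t,i}x_{t,j}.$$
Then
$$(\langle w,x_t\rangle-y_t)^2=y_t^2+\sum_e\theta_{t,e}\phi_e(w),\qquad \sum_e\theta_{t,e}^2\le5,\qquad \sum_e\phi_e(w)^2\le2. \tag{1}$$
The learner knows $\theta_{t,e}$ whenever she observes all attributes in $e$. We write this event as $e\subseteq O_t$.

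**Signs and scales.** Let $K=\lceil\log_2b\rceil$. Put $I_k=(2^{-k-1},2^{-k}]$ for $0\le k<K$ and $I_K=(0,2^{-K}]$. An *atom* of the term $e$ is a triple $a=(e,\sigma,k)$ with $\sigma=\pm1$ and $0\le k\le K$. Define
$$v_a=2^{-k},\qquad u_a(w)=\frac{|\phi_e(w)|}{v_a}\,\mathbf 1\{\sigma\phi_e(w)\in I_k\}\in[0,1],\qquad \ell_{t,a}=\sigma v_a\theta_{t,e}.$$
We discard atoms with $u_a\equiv0$ on $\mathcal W_0$, and let $\mathcal Z$ be the convex hull of $\{u(w):w\in\mathcal W_0\}$.

The loss of $w$ is $y_t^2+\langle\ell_t,u(w)\rangle$. For each term, at most one atom has $u_a(w)>0$, and the scales $v_a$ of its atoms sum to at most $4$.

### 4.2 Updating

The rule depends on parameters $\eta>0$ and $\lambda\ge0$. It also uses weights $\beta_{t,a}\ge0$ that are determined by the past and nondecreasing in $t$. In round $t$ the learner computes
$$z_t=\arg\min_{z\in\mathcal Z}\Big\{\Psi_t(z)+\sum_{s<t}\langle g_s,z\rangle\Big\},\qquad \Psi_t(z)=\sum_a\Big(\frac{v_a^2}{\eta}z_a\log z_a+\beta_{t,a}\log\frac1{z_a}\Big),$$
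with $g_s$ defined in (3) below. She draws $w_t\in\mathcal W_0$ with $\mathbb E_tu(w_t)=z_t$, observes its support, and predicts $\langle w_t,x_t\rangle$.

Let $Q_{t,e}:=\mathbb P_t(e\subseteq O_t)$. A term is observed whenever $\phi_e(w_t)\ne0$, so
$$\sum_{a\text{ atom of }e}z_{t,a}\le Q_{t,e}. \tag{2}$$

**Activity and neglect.** With $\bar Q_{t,i}=\max\{Q_{t,i},1/T\}$, she tracks
$$H_{t,i}=\sum_{s\le t}\frac{x_{s,i}^2\,\mathbf 1\{i\in O_s\}}{\bar Q_{s,i}},\qquad H_t=\sum_iH_{t,i},\qquad \rho_{t,i}=\max_{s\le t}\frac1{\bar Q_{s,i}},$$
starting from $H_{0,i}=0$ and $\rho_{0,i}=1$. Thus $H_{t,i}$ estimates how active attribute $i$ has been, and $\rho_{t,i}$ measures how far it has been neglected.

**Trusted pairs.** Before the random draws of round $t$, she declares some pairs *trusted*. Single attributes are always trusted. Let $\tilde\ell_{t,a}=\ell_{t,a}$ for atoms of trusted terms, and $\tilde\ell_{t,a}=\max\{\ell_{t,a},0\}$ otherwise. For an atom $a$ of $e$, set
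$$g_{t,a}=\hat\ell_{t,a}-\kappa_{t,a},\qquad \hat\ell_{t,a}=\frac{\tilde\ell_{t,a}\mathbf 1\{e\subseteq O_t\}}{Q_{t,e}}. \tag{3}$$
The *bonus* is $\kappa_{t,a}=\lambda v_a(\rho_{t,i}-\rho_{t-1,i})$ if $e$ is the single attribute $i$, and zero if $e$ is a pair.

Ignoring negative contributions overstates the total loss of $w$ by at most
$$G(w):=\sum_t\ \sum_{\substack{i\ne j\\ (i,j)\text{ untrusted at }t}}|w_iw_jx_{t,i}x_{t,j}|.$$
Diagonal pairs do not appear because they never contribute negatively.

**Lemma 3.** *Suppose that, for every $t$ and $a$ and every realization,*
$$-g_{t,a}\le\frac{v_a^2}{2\eta}+\frac{\beta_{t,a}}{2z_{t,a}}. \tag{4}$$
*Then every $w\in\mathcal W_0$ satisfies*
$$\mathbb E\,\mathrm{Reg}(w)\le C\Big(\frac{\log d}\eta+\eta T+L\,\mathbb E\sum_a\beta_{T,a}+\lambda dL+1\Big)+\mathbb E\Big[G(w)-\frac\lambda2\sum_i|w_i|\rho_{T,i}\Big].$$

No factor of $d$ multiplies $\eta T$. By (2), a rarely observed term is also rarely used, and by (1) the terms have bounded total size. Powers of the dimension enter through the protection against large negative estimates required by (4), and through the bonus. Untrusted pairs need no protection. The next lemma bounds what is lost by leaving them untrusted.

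**Lemma 4.** *Let $r\ge0$ be a random variable such that $H_{t-1,i}H_{t-1,j}\le r^2$ whenever $(i,j)$ is untrusted in round $t$. Then every $w\in\mathcal W_0$ satisfies*
$$\mathbb E\,G(w)\le16\,b\,\mathbb E r+100\sqrt b\,L\ \mathbb E\sum_i|w_i|\rho_{T,i}+1.$$

The middle term accounts for activity that the learner failed to notice. It can be of order $T$, but it has the same form as the negative term in Lemma 3. The choice $\lambda=200\sqrt b\,L$ cancels it.

### 4.3 Two strategies

**Strategy A.** *No additional inspections.* The learner fixes a threshold $r$ and trusts $(i,j)$ when $H_{t-1,i}H_{t-1,j}\ge r^2$. She sets
$$\beta_{t,a}=\begin{cases}(4+2\lambda)v_a&\text{for atoms of single attributes,}\\ 4v_a&\text{for atoms of trusted pairs,}\\ 0&\text{otherwise.}\end{cases}$$

**Strategy B.** *Inspect active attributes.* Suppose $b_0\ge2$ and let $m=\lfloor b_0/2\rfloor$. The learner inspects $2m$ attributes drawn independently from
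$$q_{t,i}=\frac1{2d}+\frac{H_{t-1,i}}{2H_{t-1}},$$
or uniformly if $H_{t-1}=0$. She fixes $0<\gamma\le m/(8d)$ and trusts $(i,j)$ when $Q_{t,ij}\ge\gamma$. She sets $\lambda=0$ and $\beta_{t,a}=0$.

**Proposition 5.** *With suitable parameters, the following bounds hold for every sequence of examples and every $w\in\mathcal W$.*

1. *Under Strategy A,*
$$\mathbb E\,\mathrm{Reg}(w)\le C\Big(\sqrt{T\log d}+\min\big\{d^2L,\ \sqrt b\,dL^2+(b+L)T^{2/3}\big\}\Big).$$
2. *Under Strategy B,*
$$\mathbb E\,\mathrm{Reg}(w)\le C\Big(\sqrt{T\log d}+bL\min\big\{(d/b_0)^2,\ d/b_0+(T/b_0)^{2/3}\big\}\Big).$$
3. *If $b=1$, one of the two strategies gives* $\mathbb E\,\mathrm{Reg}(w)\le C(\sqrt{T\log d}+Ld/B)$.

To see where the exponent $2/3$ comes from, note that total activity is at most $T$. At most about $(T/r)^2$ pairs therefore become trusted, and each has a logarithmic cost. An untrusted pair conceals a gain of about $r$. The two costs balance at $r=T^{2/3}$.

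## 5 An illustrative example: Two tests per patient

Suppose a physician can order two of $d$ tests for each patient and none afterwards, so that $b=2$ and $b_0=0$. Proposition 1 gives five regimes.

| Horizon | Minimax regret, up to logarithms | Dominant difficulty |
|---|---|---|
| $T\le d$ | $T$ | A useful test cannot be found in time |
| $d\le T\le d^{3/2}$ | $d$ | Finding a useful test |
| $d^{3/2}\le T\le d^3$ | $T^{2/3}$ | Finding a pair among $T^{1/3}$ tests |
| $d^3\le T\le d^4$ | $d^2$ | Finding a pair among all tests |
| $T\ge d^4$ | $\sqrt T$ | Resolving near ties |

The previous upper bound here is $\tilde O(d\sqrt T)$. At $T=d^2$ it is no better than the trivial bound $d^2$, while the true regret is $d^{4/3}$ up to logarithms.

## 6 Conclusion

The regret of online sparse linear regression is the sum of a statistical cost and two search costs, one for attributes and one for pairs. Up to logarithms, both search costs stop growing with the horizon, and the statistical cost depends on neither the dimension nor the observation budget.

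Our bounds concern expected regret against a fixed sequence. At intermediate horizons they differ by a factor of order at most $b^3L^2$, so the exact dependence on a large budget remains open there. The learner is not computationally efficient, as the hardness result of Foster, Kale and Karloff (2016) leads one to expect.

# Appendix

## A Proofs

### Proof of Proposition 1

We use Propositions 2 and 5, which are proved below. The lower bounds follow by averaging the relevant parts of Proposition 2. The last upper bound is contained in part 1 of Proposition 5.

Let $b\ge2$ and put $Y=\min\{(d/B)^2,\ d/B+(T/B)^{2/3}\}$. If $b_0<b$, then $B<2b$ and we apply part 1 of Proposition 5. If $b_0\ge b$, then $b_0\ge B/2$ and we apply part 2. In both cases
$$R^*\le C\big(\sqrt{T\log d}+b^2L^2Y\big).$$
If $d/B\le T$, then $Y\le\Gamma$. Otherwise $\Gamma\ge T$, and always predicting zero has regret at most $T$. The case $b=1$ follows in the same way from part 3. ∎

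### Proof of Proposition 2

We draw the examples at random, so it suffices to consider deterministic learners. A construction with fewer than $T$ rounds can be padded with the example $(0,0)$, which does not reduce regret.

**Part 1, when $T<b^2$.** Let $k=\lfloor\sqrt T\rfloor$. Present each of the first $k$ basis vectors $k$ times, with independent fair signs as labels. The learner's expected loss is at least $1$ per round.

Let $Y_i$ be the sum of the labels attached to the $i$th basis vector. Since $\mathbb EY_i^2=k$ and $\mathbb EY_i^4\le3k^2$, Hölder's inequality gives $\mathbb E|Y_i|\ge\sqrt{k/3}$. The vector with $w_i=\mathrm{sign}(Y_i)/(2\sqrt k)$ for $i\le k$, and zero elsewhere, lies in $\mathcal W$. Its loss on the $i$th group is at most $k-|Y_i|/\sqrt k+1/4$. The expected regret is therefore at least $k(1/\sqrt3-1/4)\ge\sqrt T/32$.

**Part 1, when $T\ge b^2$.** We use Assouad's method. Let $\varepsilon=b/\sqrt T$ and draw $\omega$ uniformly from $\{\pm1\}^b$. For $k\le b$ set
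$$\alpha_{2k-1}=\sqrt{\frac{1+\varepsilon\omega_k}{8b}},\qquad \alpha_{2k}=\sqrt{\frac{1-\varepsilon\omega_k}{8b}},$$
and let the other coordinates of $\alpha$ vanish. Then $\|\alpha\|_2=1/2$.

Given $\omega$, the examples are i.i.d. The first $2b$ attributes are independent and uniform on $\{\pm1/\sqrt{2b}\}$, and the rest vanish. The label is a sign with conditional mean $\langle\alpha,x\rangle$.

The best prediction from a set $S$ of attributes has expected loss $1-\sum_{i\in S}\alpha_i^2/(2b)$. Let $S^*$ contain the index of the larger coefficient in each pair $\{2k-1,2k\}$, and take as comparator the restriction of $\alpha$ to $S^*$. Since $|S_t\setminus S^*|\le|S^*\setminus S_t|$, the expected regret in round $t$ is at least
$$\frac{\varepsilon}{8b^2}\,\mathbb E|S^*\setminus S_t|.$$

Flipping $\omega_k$ changes $\langle\alpha,x\rangle$ by a quantity with mean square at most $\varepsilon^2/(4b^2)$. Two random signs with means $\mu,\mu'\in[-\frac12,\frac12]$ have Kullback–Leibler divergence at most $\frac43(\mu-\mu')^2$. The divergence between the laws of the complete data is thus at most $T\varepsilon^2/(3b^2)=1/3$. By Pinsker's inequality, their total variation distance is below $1/2$.

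Put $f_k=\mathbf 1\{2k-1\in S_t\}-\mathbf 1\{2k\in S_t\}$. Then $\mathbb E[\omega_kf_k]\le1/2$, and
$$\mathbb E|S^*\cap S_t|\le\frac b2+\frac12\sum_k\mathbb E[\omega_kf_k]\le\frac{3b}4.$$
The total regret is at least $T\varepsilon/(32b)=\sqrt T/32$.

**Part 2.** If $d<2B$, the claim follows from part 1. Otherwise let $T'=\min\{T,\lfloor d/(2B)\rfloor\}$. Draw $h$ uniformly from $[d]$, let the labels be independent fair signs, and set $x_t=y_t\mathbf e_h$. The comparator $\mathbf e_h$ has zero loss.

Run the learner on the same labels with all attributes equal to zero. In $T'$ rounds she inspects at most $d/2$ attributes, independently of $h$. The real run agrees with this one until $h$ is inspected. Hence, with probability at least $1/2$, she has not inspected $h$ when she predicts in a given round $t\le T'$. This event and her prediction on it are independent of $y_t$. Her expected loss is therefore at least $T'/2$.

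**Part 3.** Let
$$n=\min\{d,\lfloor(16TB^2)^{1/3}\rfloor\},\qquad T'=\Big\lfloor\frac{n^3}{16B^2}\Big\rfloor\le T,\qquad \delta=\frac1{4b}.$$
Then $n/B\ge\min\{d/B,(T/B)^{1/3}\}$. If $n<4B$, the claim follows from part 1. So assume $n\ge4B$.

*The distributions.* In each round draw a fair sign $s$. Let $s'=s$ with probability $\delta$ and $s'=-s$ otherwise, and set $y=(s+s')/2$. Then $\mathbb Ey^2=\delta$ and $\mathbb E[y\mid s]=\delta s$, and $(s,y)$ has the same law as $(s',y)$. Independently, draw $J$ uniformly from $[n]$.

Under the reference law $P_0$, set $x=s\,\mathbf e_J/\sqrt2$. For $i<j\le n$, under $P_{ij}$ set
$$x=\begin{cases}(s\,\mathbf e_i+s'\mathbf e_j)/\sqrt2&\text{if }J=i,\\ 0&\text{if }J=j,\\ s\,\mathbf e_J/\sqrt2&\text{otherwise.}\end{cases}$$

*The cost of missing the pair.* Under $P_{ij}$, the comparator $(\mathbf e_i+\mathbf e_j)/\sqrt2$ has expected loss $\delta-\delta/n$. Any prediction from a set $S$ has expected loss at least $\delta-\mathbb E\big[\mathbb E[y\mid x_S]^2\big]$. The subtracted quantity is at most $b\delta^2/n=\delta/(4n)$ if $\{i,j\}\not\subseteq S$. Otherwise it is at most $\delta/n+\delta/(4n)$. The expected regret in round $t$ is therefore at least
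$$\frac\delta n\Big(P_{ij}\big(\{i,j\}\not\subseteq S_t\big)-\frac14\Big). \tag{5}$$

*Comparison with $P_0$.* The *record* of a round consists of the label, the inspected set $O$, and the values on $O$. A record consistent with the learner's strategy occurs exactly when the example has that label and those values. Say that $\{i,j\}$ is *exposed* if $i,j\in O$ and at least one of $x_i,x_j$ is nonzero.

A record that is possible under $P_0$ has at most one nonzero value. If it does not expose $\{i,j\}$, it is at least as likely under $P_{ij}$ as under $P_0$. There are three cases.

- All inspected values vanish. Under both laws, each attribute in $[n]$ is nonzero with probability $1/n$, independently of $y$. These events are disjoint under $P_0$, so the claim follows from the union bound under $P_{ij}$.
- The nonzero value lies outside $\{i,j\}$. The two probabilities are then equal.
- The nonzero value is at $i$ or $j$, and the other member of the pair is not inspected. The probabilities are again equal, because $(s,y)$ and $(s',y)$ have the same law.

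Multiplying over rounds gives
$$P_{ij}\big(\{i,j\}\not\subseteq S_t\big)\ge P_0\big(\{i,j\}\not\subseteq S_t\big)-P_0\big(\{i,j\}\text{ is exposed before round }t\big).$$

*Counting exposures.* Under $P_0$, condition on the past and the current label. The attributes that the learner inspects as long as she sees only zeros form a fixed list of length at most $B$. She therefore inspects $J$ with probability at most $B/n$, and in that case she exposes at most $B-1$ pairs.

Average over the $\binom n2$ pairs. For $t\le T'$, the average of $P_{ij}(\{i,j\}\not\subseteq S_t)$ is at least
$$1-\frac{b(b-1)}{n(n-1)}-\frac{2T'B(B-1)}{n^2(n-1)}\ \ge\ 1-\frac{b^2}{n^2}-\frac{2T'B^2}{n^3}\ \ge\ \frac34 .$$
By (5), some pair yields regret at least $T'\delta/(2n)$. Since $T'\ge n^3/(32B^2)$, this is at least $(n/B)^2/(256b)$. ∎

### Proof of Lemma 3

**Step 1: the range of the regularizer.** The number $M$ of atoms is at most $2(K+1)(d+d^2)\le d^5$.

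Consider an atom with $u_a(w)>0$. The quantity $v_a^2u_a(w)=v_a|\phi_e(w)|$ is at most $2\phi_e(w)^2$ if $k<K$, and at most $b^{-2}$ if $k=K$. At most $b+b^2$ terms are nonzero, so (1) gives $\sum_av_a^2z_a\le6$ on $\mathcal Z$. Using $z\log(1/z)\le z\log M+1/M$, we obtain
$$-\Psi_1(z)\le\frac{6\log M+1}{\eta}\le\frac{C\log d}\eta\qquad\text{for all }z\in\mathcal Z.$$

For each atom choose $w^a\in\mathcal W_0$ with $u_a(w^a)>0$. Then $u_a(w^a)\ge(bT)^{-2}$. Define
$$z^\circ=\Big(1-\frac1T\Big)u(w)+\frac1{TM}\sum_au(w^a)\in\mathcal Z.$$
Every coordinate of $z^\circ$ lies in $[(dT)^{-7},1]$. Hence $\Psi_T(z^\circ)\le7L\sum_a\beta_{T,a}$.

The set $\mathcal Z$ contains a strictly positive point and $z\log z$ has slope $-\infty$ at zero. So every $z_t$ is strictly positive, and by (2) the estimates in (3) are well defined.

**Step 2: telescoping.** Let $F_t=\Psi_t+\sum_{s<t}\langle g_s,\cdot\rangle$, with $\Psi_{T+1}:=\Psi_T$, and let $z_{T+1}$ minimize $F_{T+1}$ on $\mathcal Z$. Write $D_t$ for the Bregman divergence of $\Psi_t$.

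Optimality of $z_t$ gives $F_t(z_{t+1})-F_t(z_t)\ge D_t(z_{t+1},z_t)$. Also $\Psi_{t+1}\ge\Psi_t$ on $\mathcal Z$. Therefore
$$F_t(z_t)+\langle g_t,z_t\rangle-F_{t+1}(z_{t+1})\le\langle g_t,z_t-z_{t+1}\rangle-D_t(z_{t+1},z_t)=:\Delta_t .$$
Summing over $t$ and using $F_{T+1}(z_{T+1})\le F_{T+1}(z^\circ)$ yields
$$\sum_t\langle g_t,z_t-z^\circ\rangle\le\Psi_T(z^\circ)-\Psi_1(z_1)+\sum_t\Delta_t. \tag{6}$$

**Step 3: bounding $\Delta_t$.** The quantity $\Delta_t$ is a sum over atoms. Fix one, drop the indices, and maximize the concave function $z'\mapsto g(z-z')-D(z',z)$ over all $z'>0$. Its derivative at $z'=2z$ is
$$-g-\frac{v^2}\eta\log2-\frac\beta{2z},$$
which is nonpositive by (4). We may thus restrict to $z'\le2z$.

On this range $D(z',z)\ge v^2(z'-z)^2/(4\eta z)$ and $\kappa(z'-z)\le\kappa z$. Since $g=\hat\ell-\kappa$, the maximum is at most $\eta z\hat\ell^2/v^2+\kappa z$. Summing over atoms and using (2) and (1),
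$$\mathbb E_t\Delta_t\le\eta\sum_e\theta_{t,e}^2+\langle\kappa_t,z_t\rangle\le5\eta+\langle\kappa_t,z_t\rangle. \tag{7}$$

**Step 4: the bonus.** If $\rho_{t,i}>\rho_{t-1,i}$, then $Q_{t,i}\le\bar Q_{t,i}=1/\rho_{t,i}$. Hence in every round
$$Q_{t,i}(\rho_{t,i}-\rho_{t-1,i})\le\log\frac{\rho_{t,i}}{\rho_{t-1,i}}.$$
Together with (2), $\rho_{T,i}\le T$ and $z^\circ\ge u(w)/2$, this gives
$$\sum_t\langle\kappa_t,z_t\rangle\le\lambda d\log T,\qquad \sum_t\langle\kappa_t,z^\circ\rangle\ge\frac\lambda2\sum_i|w_i|(\rho_{T,i}-1). \tag{8}$$

**Step 5: conclusion.** We have $\tilde\ell_t\ge\ell_t$ coordinatewise and $\sum_t\langle\tilde\ell_t-\ell_t,u(w)\rangle\le G(w)$. By (1), $|\langle\tilde\ell_t,z\rangle|\le\sqrt{10}<4$ on $\mathcal Z$. Therefore
$$\mathbb E\,\mathrm{Reg}(w)=\mathbb E\sum_t\langle\ell_t,z_t-u(w)\rangle\le\mathbb E\sum_t\langle\tilde\ell_t,z_t-z^\circ\rangle+\mathbb E\,G(w)+8.$$
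Since $\mathbb E_t\hat\ell_t=\tilde\ell_t$, we may replace $\tilde\ell_t$ by $\hat\ell_t=g_t+\kappa_t$ in the last sum. The lemma now follows from (6), (7), (8) and Step 1. ∎

### Proof of Lemma 4

For $0\le k\le\lceil\log_2T\rceil$, define the class of rounds
$$\mathcal T_{i,k}=\{t:2^{-k-1}<|x_{t,i}|\le2^{-k}\}.$$

**A uniform concentration event.** Fix $i$, $k$, and $p=2^l$ with $0\le l\le\lceil\log_2T\rceil$. Define
$$X_t=\mathbf 1\{t\in\mathcal T_{i,k},\ Q_{t,i}\ge1/p\}\,\frac{\mathbf 1\{i\in O_t\}}{p\,Q_{t,i}}\in[0,1].$$
Since $e^{-x}\le1-x/2$ on $[0,1]$, the process $\exp\sum_{t\le\tau}(\frac12\mathbb E_tX_t-X_t)$ is a nonnegative supermartingale. By Ville's inequality, with probability at least $1-e^{-3L}$,
$$\sum_{t\le\tau}\mathbb E_tX_t\le2\sum_{t\le\tau}X_t+6L\qquad\text{for all }\tau\le T. \tag{9}$$
There are at most $dT^2$ triples $(i,k,l)$, so (9) holds for all of them with probability at least $1-1/T$. We always have $G(w)\le T$, so the complementary event contributes at most $1$ to $\mathbb E\,G(w)$. From now on we work on the event where (9) holds for every triple.

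**A bound for one pair.** We claim that for all $i$, $j$ and $\tau\le T$,
$$\sum_{t\le\tau}|x_{t,i}x_{t,j}|\le16\sqrt{H_{\tau,i}H_{\tau,j}}+49L(\rho_{\tau,i}+\rho_{\tau,j}). \tag{10}$$
This is immediate if $\rho_{\tau,i}$ or $\rho_{\tau,j}$ equals $T$. Otherwise $\bar Q_{t,i}=Q_{t,i}$ for all $t\le\tau$, and likewise for $j$.

Let $\nu_k=|\mathcal T_{i,k}\cap[\tau]|$, and let $\hat\nu_k$ be the sum of $\mathbf 1\{i\in O_t\}/Q_{t,i}$ over the same rounds. Applying (9) with $\rho_{\tau,i}\le p<2\rho_{\tau,i}$ gives
$$\nu_k\le2\hat\nu_k+12L\rho_{\tau,i}.$$

Call the class *large* if $\nu_k>24L\rho_{\tau,i}$. For a large class, $\nu_k\le4\hat\nu_k$. Within a class, $x_{t,i}^2$ varies by a factor of at most $4$. So the sum of $x_{t,i}^2$ over the rounds $t\le\tau$ in large classes is at most $16H_{\tau,i}$.

Rounds that belong to no class have $|x_{t,i}|\le1/T$. Hence the sum of $|x_{t,i}|$ over all rounds $t\le\tau$ outside the large classes is at most
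$$24L\rho_{\tau,i}\sum_k2^{-k}+1\le49L\rho_{\tau,i}.$$

The same statements hold for $j$. Apply the Cauchy–Schwarz inequality to the rounds that lie in a large class for both attributes. In every other round, bound $|x_{t,i}x_{t,j}|$ by the absolute value of an attribute for which the round is not in a large class. This proves (10).

**Summing over pairs.** If $(i,j)$ is ever untrusted, let $\tau+1$ be the last round in which this happens. Then $H_{\tau,i}H_{\tau,j}\le r^2$, and round $\tau+1$ contributes at most $1$. By (10), the sum of $|x_{t,i}x_{t,j}|$ over the untrusted rounds is at most $16r+50L(\rho_{T,i}+\rho_{T,j})$. Multiply by $|w_iw_j|$, sum over pairs, and use $\|w\|_1\le\sqrt b$. ∎

### Proof of Proposition 5

As noted in Section 4.1, it suffices to consider $w\in\mathcal W_0$.

**Part 1.** Take $\eta=\sqrt{(\log d)/T}$. Each $H_{t,i}$ is nondecreasing in $t$, so the weights $\beta_{t,a}$ are too.

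We first check (4), using $z_{t,a}\le Q_{t,e}$ and $|\theta_{t,e}|\le2$.

- For an untrusted pair, $g_{t,a}\ge0$.
- For a trusted pair, $-g_{t,a}\le2v_a/z_{t,a}=\beta_{t,a}/(2z_{t,a})$.
- For a single attribute, $\rho_{t,i}-\rho_{t-1,i}\le1/Q_{t,i}$. Hence $-g_{t,a}\le(2+\lambda)v_a/z_{t,a}=\beta_{t,a}/(2z_{t,a})$.

If $N$ pairs are trusted in round $T$, then
$$\sum_a\beta_{T,a}\le4(4+2\lambda)d+16N.$$

First choose $r=0$ and $\lambda=0$. Then $G(w)=0$ and $N=d^2$, and Lemma 3 gives regret at most $C(\sqrt{T\log d}+d^2L)$.

Next choose $r=T^{2/3}$ and $\lambda=200\sqrt b\,L$. The definition of trust gives
$$N\le\frac1{r^2}\sum_{i,j}H_{T,i}H_{T,j}=\frac{H_T^2}{r^2}.$$
The increments $\xi_t=H_t-H_{t-1}$ satisfy $0\le\xi_t\le T$ and $\mathbb E_t\xi_t\le1$. Thus $\mathbb E\xi_t^2\le T$, and $\mathbb E[\xi_s\xi_t]\le1$ for $s\ne t$. It follows that $\mathbb EH_T^2\le2T^2$ and $\mathbb EN\le2T^{2/3}$.

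Insert Lemma 4 into Lemma 3. The terms involving $\rho_{T,i}$ cancel, which leaves
$$\mathbb E\,\mathrm{Reg}(w)\le C\big(\sqrt{T\log d}+\sqrt b\,dL^2+LT^{2/3}+bT^{2/3}\big).$$
The learner uses whichever choice gives the smaller bound.

**Part 2.** Take $\eta=\min\{\sqrt{(\log d)/T},\ \gamma/(8b)\}$. Let $\pi_{t,i}=\min\{1,mq_{t,i}\}$, so that $\pi_{t,i}\ge m/(2d)$. Split the draws into two independent batches of size $m$. Each batch contains $i$ with probability at least $\pi_{t,i}/2$. Therefore
$$Q_{t,i}\ge\frac m{4d}\ge\gamma,\qquad Q_{t,ij}\ge\frac{\pi_{t,i}\pi_{t,j}}4\ge\frac{m^2}{16d^2},\qquad \rho_{T,i}\le\frac{4d}m .$$

Every trusted term has $Q_{t,e}\ge\gamma$, and $v_a\ge1/(2b)$. Hence its atoms satisfy $-g_{t,a}\le2v_a/\gamma\le v_a^2/(2\eta)$. Atoms of untrusted terms have $g_{t,a}\ge0$. So (4) holds, and Lemma 3 gives
$$\mathbb E\,\mathrm{Reg}(w)\le C\Big(\sqrt{T\log d}+\frac{bL}\gamma\Big)+\mathbb E\,G(w). \tag{11}$$

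With $\gamma=m^2/(16d^2)$, every pair is trusted and $G(w)=0$. Since $m\ge b_0/3$, this gives the bound with $(d/b_0)^2$.

Now take $\gamma=\min\{m/(8d),(m/T)^{2/3}\}$ and suppose that $(i,j)$ is untrusted in round $t$. If $\pi_{t,i}$ or $\pi_{t,j}$ were equal to $1$, we would have $Q_{t,ij}\ge m/(8d)\ge\gamma$. So both are below $1$, and $m^2q_{t,i}q_{t,j}<4\gamma$. By the definition of $q_t$,
$$\sqrt{H_{t-1,i}H_{t-1,j}}\le r:=\frac{4\sqrt\gamma\,H_T}m .$$
Since $\mathbb EH_T\le T$, we have $\mathbb Er\le4(T/m)^{2/3}$. Lemma 4 then gives
$$\mathbb E\,G(w)\le Cb\big((T/m)^{2/3}+Ld/m\big).$$
Substituting into (11) and using $1/\gamma\le8d/m+(T/m)^{2/3}$ proves the other bound.

**Part 3.** If $b=1$, then $G(w)=0$ whichever pairs are trusted. For $b_0\le1$, use Strategy A with $\lambda=0$ and $r=\infty$. Then $N=0$, and Lemma 3 gives regret at most $C(\sqrt{T\log d}+dL)$. This suffices because $B\le2$. For $b_0\ge2$, use (11) with $\gamma=m/(8d)$. ∎
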